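\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Dini}{\mathrm{Dini}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kernel approximation for compactness on weighted spaces]
{A kernel approximation proof of compactness on weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Stockdale, Villarroya, and Wick that a Calder\'on-Zygmund operator which is compact on $L^2(\R^n)$ is compact on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$. An elementary argument shows that such an operator is a limit, in a Calder\'on-Zygmund norm, of operators with smooth compactly supported kernels. The classical weighted bound then gives the theorem at once.
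\end{abstract}

\maketitle

\section{Introduction}

A \emph{Calder\'on-Zygmund operator} of exponent $0<\delta\le 1$ is a bounded linear operator $T$ on $L^2(\R^n)$ such that
$$
Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy
$$
for compactly supported $f\in L^2(\R^n)$ and almost every $x\notin\supp f$, where the kernel obeys the size estimate
\begin{equation}\label{size}
|K(x,y)|\le \frac{C_K}{\rho^n},\qquad \rho:=|x-y|>0,
\end{equation}
and the smoothness estimate
\begin{equation}\label{smooth}
|K(x,y)-K(x',y')|\le \Big(\frac{h}{\rho}\Big)^{\delta}\frac{C_K}{\rho^n},
\qquad h:=|x-x'|+|y-y'|\le\frac{\rho}{2}.
\end{equation}
With $\|T\|$ the operator norm on $L^2(\R^n)$ and $C_K$ the least admissible constant, we put
$$
\|T\|_{\CZ_\delta}:=\|T\|+C_K.
$$

The weighted theory of these operators goes back to Hunt, Muckenhoupt, and Wheeden \cite{HMW1973} and to Coifman and Fefferman \cite{CF1974}. For $1<p<\infty$, the class $A_p$ consists of the almost everywhere positive, locally integrable functions $w$ with
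$$
\sup_Q\,\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}<\infty .
$$
Here $Q$ runs over cubes, $\langle\,\cdot\,\rangle_Q$ is the average over $Q$, and $p'=p/(p-1)$. Every Calder\'on-Zygmund operator is bounded on $L^p(w)$ when $w\in A_p$.

The Calder\'on-Zygmund operators that are compact on $L^2$ were characterized by Villarroya \cite{V2015}; see also \cite{MS2023}. Building on that theory, Stockdale, Villarroya, and Wick obtained the following result \cite[Theorem 1.1]{SVW2022}, of which we give a simpler proof.

\begin{thm}\label{Main}
Suppose that $1<p<\infty$ and $w\in A_p$. Every Calder\'on-Zygmund operator that is compact on $L^2(\R^n)$ has a compact extension to $L^p(w)$.
\end{thm}

The proof in \cite{SVW2022} rests on the compact $T1$ theory, a weak-type estimate for the tail of a Haar expansion, and a sparse bound for that tail. The shortest earlier route that we know is the extrapolation of compactness of Hyt\"onen and Lappas \cite{HL2023}, which has been revisited and extended in \cite{COY2022,LWY2021,LN2023,M2026}. Besides weighted boundedness, it uses three tools. The reverse H\"older inequality produces an auxiliary space $L^q(v)$ with $v\in A_q$, the Stein-Weiss theorem places $L^p(w)$ between $L^2(\R^n)$ and $L^q(v)$, and an interpolation theorem for compact operators concludes.

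We dispense with all three. In their place is an approximation theorem that involves no weights and whose proof needs little more than the Cauchy-Schwarz inequality.

\begin{thm}\label{Approx}
If a Calder\'on-Zygmund operator $T$ of exponent $\delta$ is compact on $L^2(\R^n)$, then there are integral operators $T_r$, $r>0$, with kernels in $C_c^\infty(\R^n\times\R^n)$ such that
$$
\lim_{r\to0}\|T-T_r\|_{\CZ_{\delta/2}}=0.
$$
\end{thm}

\noindent Theorem \ref{Main} follows by applying the classical weighted bound to $T-T_r$, on the one space $L^p(w)$ under consideration. Unlike extrapolation, this method is specific to singular integrals. On the other hand, it does not require the space to be an interpolation space, so it also gives compactness from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$ (Corollary \ref{Endpoint}).

Each ingredient has a precedent. Lemma \ref{Small} is a quantitative form of an idea of Villarroya \cite[Section 3.1]{V2015}, who tests a compact operator on bump functions and gives up part of the exponent $\delta$ to obtain decay of its kernel. Regularizations like the one in Lemma \ref{Uniform} are classical; compare \cite[Chapter 7]{MC1997}. The scheme of approximating a compact operator in one norm while keeping a bound in another is that of Krasnosel'ski\u{\i} \cite{K1960}. In a related step, Stockdale and Waters \cite[Section 2]{SW2026} use the three lines lemma to pass from a small $L^2$ norm to a small $H^1\to L^1$ norm. Our observation is that the scheme can be run inside the class of Calder\'on-Zygmund operators, varying $\delta$ instead of $p$ and $w$. Interpolation then reduces to the inequality $\min\{a,b\}\le\sqrt{ab}$.

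Section \ref{CZOs} contains the complete proofs of Theorems \ref{Approx} and \ref{Main}. Section \ref{DiniSection}, which they do not depend on, extends both to Dini kernels and derives a sparse bound with small constant.

\section{Calder\'on-Zygmund operators}\label{CZOs}

\subsection{Notation and definitions}

The letters $\rho$ and $h$ keep their meaning from \eqref{size} and \eqref{smooth}. Note that $h\le\rho/2$ implies $|x'-y'|\ge\rho/2$. In this section, the constants implicit in $\lesssim$ depend only on $n$ and $\delta$.

The only result from harmonic analysis that we need for Theorem \ref{Main} is the Coifman-Fefferman bound. See \cite{CF1974} and \cite[Section 7.4]{G2014}; the form below is also contained in \cite[Theorem 1.3 and Remark 2.7]{HRT2017}.

\begin{thm}\label{CF}
Let $0<\delta\le1$, $1<p<\infty$, and $w\in A_p$. There is $C=C(n,\delta,p,w)$ such that
$$
\|Tf\|_{L^p(w)}\le C\|T\|_{\CZ_\delta}\|f\|_{L^p(w)}
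$$
for all Calder\'on-Zygmund operators $T$ of exponent $\delta$ and all bounded, compactly supported $f$.
\end{thm}

\noindent Such $f$ are dense in $L^p(w)$, and we denote the resulting extension by $T$ as well.

Fix a smooth function $\varphi\ge0$, supported in the unit ball, with $\varphi(0)=\int\varphi=1$. For $r>0$ and a Calder\'on-Zygmund operator $T$ with kernel $K$, define
$$
\varphi_r^x(u):=r^{-n}\varphi\Big(\frac{u-x}{r}\Big)
\qquad\text{and}\qquad
K_r(x,y):=\langle T\varphi_r^y,\varphi_r^x\rangle .
$$
The function $K_r$ is smooth. Since $\|\varphi_r^x\|_{L^2}\lesssim r^{-n/2}$ and $\|\varphi_r^x-\varphi_r^{x'}\|_{L^2}\lesssim |x-x'|\,r^{-n/2-1}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{near}
|K_r(x,y)|\lesssim \frac{\|T\|}{r^n}
\qquad\text{and}\qquad
|K_r(x,y)-K_r(x',y')|\lesssim \frac{h\,\|T\|}{r^{n+1}}
\end{equation}
for all $x,y,x',y'$. When $\rho>2r$, the two bumps have disjoint supports, and so
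\begin{equation}\label{far}
K_r(x,y)=\iint K(x+ru,y+rv)\varphi(u)\varphi(v)\,du\,dv .
\end{equation}

Finally, let
$$
P_rf(x):=\varphi(rx)\langle f,\varphi_r^x\rangle
\qquad\text{and}\qquad
T_r:=P_rTP_r^*.
$$
The operator $P_r$ is a mollification followed by a cutoff. Thus $\|P_r\|\le\|\varphi\|_{L^\infty}$, and $P_rf\to f$ in $L^2(\R^n)$ as $r\to0$ for every $f\in L^2(\R^n)$. Since $P_r^*f=\int\varphi(ry)f(y)\varphi_r^y\,dy$, we see that $T_r$ is the integral operator with kernel
$$
\varphi(rx)\varphi(ry)K_r(x,y)\in C_c^\infty(\R^n\times\R^n).
$$

\subsection{Technical results}

Neither lemma below assumes compactness. The first says that a small $L^2$ norm forces a small kernel.

\begin{lemma}\label{Small}
If $T$ is a Calder\'on-Zygmund operator of exponent $\delta$ and $\theta:=\frac{\delta}{2(n+\delta)}$, then
$$
\|T\|_{\CZ_{\delta/2}}\lesssim \|T\|^{\theta}\,\|T\|_{\CZ_\delta}^{1-\theta}.
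$$
\end{lemma}

\begin{proof}
We may assume that $\|T\|_{\CZ_\delta}=1$ and $\varepsilon:=\|T\|\in(0,1]$. Fix $x\ne y$ and $0<t\le1/4$, and take $r=t\rho$. By \eqref{far} and \eqref{smooth}, we have $|K(x,y)-K_r(x,y)|\le(2t)^\delta\rho^{-n}$. Together with \eqref{near}, this gives
\begin{equation}\label{key}
\rho^n|K(x,y)|\lesssim \varepsilon t^{-n}+t^\delta .
\end{equation}
The choice $t=\frac14\varepsilon^{1/(n+\delta)}$ yields $\rho^n|K(x,y)|\lesssim\varepsilon^{2\theta}$. For $h\le\rho/2$, we can use either this estimate at both points or \eqref{smooth}, and hence
$$
\rho^n|K(x,y)-K(x',y')|\lesssim\min\big\{\varepsilon^{2\theta},(h/\rho)^\delta\big\}\le\varepsilon^\theta(h/\rho)^{\delta/2}.
$$
Since $\varepsilon\le\varepsilon^{2\theta}\le\varepsilon^\theta$, the lemma follows.
\end{proof}

\begin{lemma}\label{Uniform}
If $T$ is a Calder\'on-Zygmund operator of exponent $\delta$, then $\|T_r\|_{\CZ_\delta}\lesssim\|T\|_{\CZ_\delta}$ for all $r>0$.
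\end{lemma}

\begin{proof}
Let $\|T\|_{\CZ_\delta}=1$, so that $\|T_r\|\lesssim1$. The size estimate $|K_r(x,y)|\lesssim\rho^{-n}$ follows from \eqref{near} when $\rho\le4r$. It follows from \eqref{far} when $\rho>4r$, because then
\begin{equation}\label{shift}
|(x+ru)-(y+rv)|\ge\rho/2\qquad\text{for }|u|,|v|\le1.
\end{equation}

Next, we claim that for $h\le\rho/2$,
$$
|K_r(x,y)-K_r(x',y')|\lesssim(h/\rho)^\delta\rho^{-n}.
$$
This follows from \eqref{near} if $\rho\le4r$, and from the size estimate if $h>\rho/4$. In the remaining case $|x'-y'|>2r$, so \eqref{far} holds at both points. By \eqref{shift} and $h\le\rho/4$, we may apply \eqref{smooth} to the points $(x+ru,y+rv)$ and $(x'+ru,y'+rv)$. Integrating in $u$ and $v$ proves the claim.

It remains to multiply by the bounded function $m(x,y):=\varphi(rx)\varphi(ry)$. Let $h\le\rho/2$. If $\rho>4/r$, then $m(x,y)=m(x',y')=0$. Otherwise,
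$$
|m(x,y)-m(x',y')|\lesssim rh\lesssim h/\rho\le(h/\rho)^\delta .
$$
Therefore $mK_r$ inherits both estimates from $K_r$.
\end{proof}

\subsection{Approximation of compact Calder\'on-Zygmund operators}

\begin{proof}[Proof of Theorem \ref{Approx}]
The operators $P_r$ are uniformly bounded and converge strongly to the identity, so they converge uniformly on compact subsets of $L^2(\R^n)$. Write $T-T_r=(I-P_r)T+P_rT(I-P_r^*)$. Since $T$ and $T^*$ are compact,
\begin{equation}\label{L2}
\|T-T_r\|\lesssim\|(I-P_r)T\|+\|(I-P_r)T^*\|\longrightarrow0\qquad\text{as }r\to0.
\end{equation}
Lemma \ref{Small} applied to $T-T_r$, followed by Lemma \ref{Uniform}, now gives
\[
\|T-T_r\|_{\CZ_{\delta/2}}\lesssim\|T-T_r\|^\theta\,\|T\|_{\CZ_\delta}^{1-\theta}\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Compactness on weighted spaces}

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{CF} with exponent $\delta/2$ and Theorem \ref{Approx},
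$$
\|T-T_r\|_{L^p(w)\to L^p(w)}\le C\|T-T_r\|_{\CZ_{\delta/2}}\longrightarrow0,
$$
so it suffices to check that each $T_r$ is compact on $L^p(w)$. The kernel of $T_r$ is continuous and supported in $Q\times Q$ for some cube $Q$. Given $\eta>0$, choose a polynomial $q$ within $\eta$ of this kernel on $Q\times Q$. The operator $F$ with kernel $q\one_{Q\times Q}$ has finite rank, and
\begin{equation}\label{rank}
|(T_r-F)f|\le\eta\,\one_Q\int_Q|f|.
\end{equation}
By H\"older's inequality,
$$
\|T_r-F\|_{L^p(w)\to L^p(w)}\le\eta\Big(\int_Qw\Big)^{1/p}\Big(\int_Qw^{1-p'}\Big)^{1/p'}.
$$
Both integrals are finite, so $T_r$ is a norm limit of bounded operators of finite rank.
\end{proof}

The same argument works at the endpoint, where the unweighted result is due to Olsen and Villarroya \cite{OV2017}. Recall that a weight $w$ is in $A_1$ if $\sup_Q\langle w\rangle_Q\|w^{-1}\|_{L^\infty(Q)}<\infty$.

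\begin{cor}\label{Endpoint}
If $w\in A_1$, then every Calder\'on-Zygmund operator that is compact on $L^2(\R^n)$ has a compact extension from $L^1(w)$ to $L^{1,\infty}(w)$.
\end{cor}

\begin{proof}
Theorem \ref{CF} holds for $p=1$ and $w\in A_1$ with $L^{1,\infty}(w)$ on the left side; see \cite[Section 7.4]{G2014}. Hence $\|T-T_r\|_{L^1(w)\to L^{1,\infty}(w)}\to0$. By \eqref{rank}, the norm of $T_r-F$ on $L^1(w)$ is at most $\eta\|w^{-1}\|_{L^\infty(Q)}\int_Qw$. Thus $T$ is a uniform limit of bounded operators of finite rank, and it maps the unit ball of $L^1(w)$ to a totally bounded subset of the complete space $L^{1,\infty}(w)$.
\end{proof}

\section{Dini kernels}\label{DiniSection}

\subsection{Notation and definitions}

In \cite[Section 3]{SVW2022}, the power $t^\delta$ is relaxed to a function satisfying an iterated Dini condition. For our argument the ordinary Dini condition is enough. A \emph{Dini modulus} is a nondecreasing, subadditive function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\int_0^1\omega(t)\frac{dt}{t}<\infty$. We call $T$ a \emph{Dini operator} if it satisfies the definition of a Calder\'on-Zygmund operator with \eqref{smooth} replaced by
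\begin{equation}\label{dini}
|K(x,y)-K(x',y')|\le\omega(h/\rho)\,\rho^{-n},\qquad h\le\rho/2,
\end{equation}
for some Dini modulus $\omega$. Let $\|T\|_{\Dini}$ be the infimum of $\|T\|+C_K+\int_0^1\omega(t)\frac{dt}{t}$ over all $C_K$ and $\omega$ for which \eqref{size} and \eqref{dini} hold. A family of cubes $\mathcal S$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathcal S$, with $|E_Q|\ge c_n|Q|$, where $c_n>0$ is a fixed dimensional constant.

We quote two facts about Dini operators. First, Theorem \ref{CF} holds with $\|T\|_{\Dini}$ in place of $\|T\|_{\CZ_\delta}$ and $C=C(n,p,w)$; see \cite[Theorem 1.3 and Remark 2.7]{HRT2017}. Second, by \cite[Theorem 3.1]{L2016}, for each bounded, compactly supported $f$ there is a sparse family $\mathcal S$ with
\begin{equation}\label{sparse}
|Tf|\le C_n\|T\|_{\Dini}\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q\qquad\text{almost everywhere.}
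\end{equation}

\subsection{Sparse domination and compactness on weighted spaces}

\begin{thm}\label{DiniThm}
If a Dini operator $T$ is compact on $L^2(\R^n)$, then $\|T-T_r\|_{\Dini}\to0$ as $r\to0$. Consequently:
\begin{enumerate}
\item $T$ is compact on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$;
\item given $\varepsilon>0$, there is $r_0>0$ such that for each $r<r_0$ and each bounded, compactly supported $f$, some sparse family $\mathcal S$ satisfies
$$
|(T-T_r)f|\le\varepsilon\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q\qquad\text{almost everywhere.}
$$
\end{enumerate}
\end{thm}

\noindent Part (2) is an analogue of the sparse bound of \cite[Section 3.3]{SVW2022}, with $T-T_r$ in the role of the Haar tail.

\begin{proof}
Here constants may depend on $T$ and $\omega$, but not on $r$. Replacing $\omega(t)$ by $\omega(t)+t$, we may assume that $\omega(t)\ge t$. The only properties of $t^\delta$ used in the proof of Lemma \ref{Uniform} are that it is nondecreasing, that it at most doubles when $t$ doubles, and that it dominates $t$ on $[0,1]$. The function $\omega$ has all three. Thus the kernel $L_r$ of $T-T_r$ satisfies \eqref{dini} with modulus $A\omega$, where $A$ is independent of $r$.

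The proof of \eqref{key}, applied to the operator $T-T_r$, gives
$$
a_r:=\sup_{x\ne y}|x-y|^n|L_r(x,y)|\lesssim\|T-T_r\|\,t^{-n}+\omega(t),\qquad 0<t\le1/4.
$$
The limit \eqref{L2} uses only compactness, so it still holds. Letting $r\to0$ and then $t\to0$, we find that $a_r\to0$. Now $L_r$ satisfies \eqref{size} with constant $a_r$, and it satisfies \eqref{dini} with the Dini modulus $\min\{A\omega,2^{n+1}a_r\}$. By dominated convergence,
$$
\|T-T_r\|_{\Dini}\le\|T-T_r\|+a_r+\int_0^1\min\{A\omega(t),2^{n+1}a_r\}\,\frac{dt}{t}\longrightarrow0.
$$
Part (1) now follows from the weighted bound for Dini operators, since each $T_r$ is compact on $L^p(w)$ by \eqref{rank}. Part (2) is \eqref{sparse} applied to $T-T_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{COY2022}
M. Cao, A. Olivo, and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5011--5070.

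\bibitem{CF1974}
R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{G2014}
L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Graduate Texts in Mathematics, vol. 249, Springer, New York, 2014.

\bibitem{HMW1973}
R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{HL2023}
T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces}, Rev. Mat. Iberoam. \textbf{39} (2023), 91--122. arXiv:2003.01606.

\bibitem{HRT2017}
T. Hyt\"onen, L. Roncal, and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. \textbf{218} (2017), 133--164. arXiv:1510.05789.

\bibitem{K1960}
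M. A. Krasnosel'ski\u{\i}, \emph{On a theorem of M. Riesz}, Soviet Math. Dokl. \textbf{1} (1960), 229--231.

\bibitem{L2016}
A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{LWY2021}
S. Liu, H. Wu, and D. Yang, \emph{A note on extrapolation of compactness} (2021). arXiv:2106.03295.

\bibitem{LN2023}
E. Lorist and Z. Nieraeth, \emph{Extrapolation of compactness on Banach function spaces} (2023). arXiv:2306.11449.

\bibitem{M2026}
J. J. Mar\'in, \emph{The bounded approximation property in Banach function lattices, interpolation of the essential norm, and applications} (2026). arXiv:2611.14807.

\bibitem{MC1997}
Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on-Zygmund and multilinear operators}, Cambridge Studies in Advanced Mathematics, vol. 48, Cambridge University Press, Cambridge, 1997.

\bibitem{MS2023}
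M. Mitkovski and C. B. Stockdale, \emph{On the $T1$ theorem for compactness of Calder\'on-Zygmund operators} (2023). arXiv:2309.15819.

\bibitem{OV2017}
J.-F. Olsen and P. Villarroya, \emph{Endpoint estimates for compact Calder\'on-Zygmund operators}, Rev. Mat. Iberoam. \textbf{33} (2017), 1285--1308.

\bibitem{SVW2022}
C. B. Stockdale, P. Villarroya, and B. D. Wick, \emph{Sparse domination results for compactness on weighted spaces}, Collect. Math. \textbf{73} (2022), 535--563. arXiv:1912.10290.

\bibitem{SW2026}
C. B. Stockdale and C. Waters, \emph{On the compactness of bi-parameter singular integrals} (2026). arXiv:2601.05454.

\bibitem{V2015}
P. Villarroya, \emph{A characterization of compactness for singular integrals}, J. Math. Pures Appl. \textbf{104} (2015), 485--532. arXiv:1211.0672.

\end{thebibliography}

\end{document}
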